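\documentclass[a4paper, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\La}{\Lambda}
\newcommand{\om}{\Omega}
\newcommand{\tno}{\tau_n^-}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\K}{\mathbf{k}}
\newcommand{\mo}[1]{#1\text{-}\mathrm{mod}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\gldim}{gl.dim}

\setlist[enumerate]{label=\textup{(\alph*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
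\numberwithin{equation}{section}

\title[$n\ZZ$-cluster tilting for Nakayama algebras: a short proof]{A short proof of the classification of $n\ZZ$-cluster tilting subcategories for Nakayama algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Herschend, Kvamme and Vaso determined the Nakayama algebras that have an $n\ZZ$-cluster tilting subcategory, together with all such subcategories. We give a short proof of their classification. Beyond textbook material it uses only Iyama's theorem that the $n$-Auslander--Reiten translation is a bijection. In particular, it needs neither the earlier classifications for homogeneous Nakayama algebras nor any gluing theorem. The starting point is that an $n\ZZ$-cluster tilting subcategory contains the top of each of its indecomposable non-projective modules. All non-selfinjective Nakayama algebras, cyclic or not, are then treated by a single argument.
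\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Iyama's higher Auslander--Reiten theory \cite{Iya}, the role of the module category of a finite dimensional algebra is taken over by an $n$-cluster tilting subcategory. Iyama and Jasso \cite{IJ} singled out the subcategories whose extension groups are concentrated in degrees divisible by $n$, and called them $n\ZZ$-cluster tilting. One reason to look for them is a theorem of Kvamme \cite{Kva}, by which they induce $n\ZZ$-cluster tilting subcategories of singularity categories.

Nakayama algebras have been a testing ground for these notions. For homogeneous relations, the existence of an $n$-cluster tilting subcategory was settled by Vaso \cite{Vas1} when the quiver is acyclic and by Darp\"o and Iyama \cite{DI} when it is cyclic. Vaso went on to construct further examples by gluing \cite{Vas3} and self-gluing \cite{Vas2}. Building on these four papers, Herschend, Kvamme and Vaso \cite{HKV} classified the $n\ZZ$-cluster tilting subcategories for all Nakayama algebras. They first select the $n\ZZ$-cluster tilting subcategories among the known homogeneous examples. They then show that any other algebra with such a subcategory can be cut into smaller ones, and follow the subcategory through cutting and gluing. Xing \cite{Xin} has recently studied the corresponding problem for higher Nakayama algebras. That work also proceeds by gluing, and it relies on \cite{HKV} for algebras with radical square zero.

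The answer found in \cite{HKV} is as follows. A selfinjective Nakayama algebra with $m$ simple modules has an $n\ZZ$-cluster tilting subcategory exactly when $n\mid m$ and its Loewy length is $2$ or $n+2$, and then it has $n$ of them. The remaining algebras are assembled from the pieces
\[
\K A_{nl/2+1}/R^l,\qquad\text{where $l=2$, or $l\ge 3$ and $n$ is even.}
\]
The pieces are joined end to end in a line or a circle, with a zero relation of length two at each joint. A non-selfinjective algebra of this form has exactly one $n\ZZ$-cluster tilting subcategory.

The purpose of this paper is to prove this classification directly. The selfinjective case is Theorem~\ref{thm:selfinjective} and the non-selfinjective case is Theorem~\ref{thm:nonselfinjective}. Corollary~\ref{cor:gluing} translates the latter into the language of \cite{HKV}. The only result from higher Auslander--Reiten theory that we use without proof is Iyama's bijection, stated in Proposition~\ref{prop:basic}(a). We do not revisit the application to singularity categories in \cite[Section 5]{HKV}.

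The proof rests on two observations. The first is that, in an $n\ZZ$-cluster tilting subcategory, an indecomposable module that is neither projective nor simple is determined by its socle, and its top also belongs to the subcategory. This forbids a configuration of three modules that we call a fork. The absence of forks gives the piecewise homogeneous shape of the algebra at once, with no induction on the algebra. The second observation is that the cosyzygies of a module stay in the interior of one piece until they reach a joint. So for the candidate subcategory the higher extension groups vanish simply for lack of a suitable composition factor. The resulting formula (Lemma~\ref{lem:depth}) serves for both necessity and sufficiency, and makes the results of \cite{Vas1,Vas2,Vas3} unnecessary. In the selfinjective case a single formula (Lemma~\ref{lem:perp}) likewise gives both directions, without \cite{DI}.

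Several ingredients come from \cite{HKV}, and we prove each of them again. Closure under $\om^-\tau$ is \cite[Proposition 2.4]{HKV}. The behaviour of $\tno$ on submodules and quotients is contained in \cite[Corollary 3.2]{HKV}. The idea of testing a module $M$ against $\om^-\tau M$ appears in two special situations in the proofs of \cite[Lemmas 3.7 and 4.4]{HKV}, whereas we apply it to every $M$. The use of $\om^-\tau$ to lower the degree of extension groups over a selfinjective algebra is from \cite[Lemma 4.5 and Proposition 4.9]{HKV}. Finally, computing resolutions over Nakayama algebras by iterating a function on the vertices goes back to Gustafson \cite{Gus}, and explicit formulas for homogeneous algebras can be found in \cite[Section 4]{Vas1}.

\section{Preliminaries}

\subsection{Conventions and notation}
We work over an arbitrary field $\K$, and $n\ge 2$ is an integer. For a finite dimensional algebra $\La$ we write $\mo\La$ for the category of finite dimensional left modules, and $D=\Hom_\K(-,\K)$. Subcategories are full and closed under isomorphisms, finite direct sums and summands. The smallest one containing a given collection of modules is denoted by $\add(-)$. We do not distinguish between isomorphic modules.

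The cosyzygy $\om^-X$ is the cokernel of the injective hull of $X$, and $\om^{-k}$ is its $k$-th iterate. We write $\tau$ and $\tau^-$ for the Auslander--Reiten translations and put $\tno=\tau^-\om^{-(n-1)}$. For a subcategory $\cC\subseteq\mo\La$, let $\cC_P$ be the set of its indecomposable non-projective modules and $\cC_I$ the set of its indecomposable non-injective modules. We also put
\begin{align*}
\cC^\perp&=\{X\in\mo\La\mid \Ext^k_\La(\cC,X)=0\text{ for }0<k<n\},\\
{}^\perp\cC&=\{X\in\mo\La\mid \Ext^k_\La(X,\cC)=0\text{ for }0<k<n\}.
\end{align*}

\subsection{\texorpdfstring{$n\ZZ$}{nZ}-cluster tilting subcategories}

\begin{definition}[\cite{Iya,IJ}]
A functorially finite subcategory $\cC\subseteq\mo\La$ is \emph{$n$-cluster tilting} if $\cC=\cC^\perp={}^\perp\cC$. It is \emph{$n\ZZ$-cluster tilting} if in addition $\Ext^k_\La(\cC,\cC)=0$ whenever $n\nmid k$.
\end{definition}

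Our algebras will be representation-finite, so functorial finiteness is automatic. An $n$-cluster tilting subcategory contains all projective and all injective modules. If $\cC\subseteq\mo\La$ is $n\ZZ$-cluster tilting, then so is $D\cC\subseteq\mo{\La^{\mathrm{op}}}$.

\begin{proposition}\label{prop:basic}
Let $\cC\subseteq\mo\La$ be $n$-cluster tilting.
\begin{enumerate}
\item The translation $\tno$ gives a bijection $\cC_I\to\cC_P$.
\item The subcategory $\cC$ is $n\ZZ$-cluster tilting if and only if $\om^{-n}\cC\subseteq\cC$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is due to Iyama \cite[1.4.1 and 2.3]{Iya}. Part (b), from \cite[Section 2.2]{IJ}, follows from $\cC=\cC^\perp$ and the isomorphisms $\Ext_\La^{k+n}(X,Y)\cong\Ext_\La^k(X,\om^{-n}Y)$ for $k\ge1$.
\end{proof}

\subsection{Nakayama algebras}
Let $A_m$, for $m\ge2$, be the quiver $m\to m-1\to\dots\to1$. Let $\tilde A_m$, for $m\ge1$, be the quiver with vertex set $\ZZ/m\ZZ$ and one arrow $i\to i-1$ for each vertex $i$. A \emph{Nakayama algebra} is an algebra $\La=\K Q/I$, where $Q$ is one of these quivers and $I$ is an admissible ideal. As in \cite{HKV}, we thus leave out the trivial case $\La=\K$. We call $\La$ \emph{acyclic} if $Q=A_m$ and \emph{cyclic} if $Q=\tilde A_m$. It is \emph{homogeneous} if $I=R^l$ for some $l\ge2$, where $R$ is the ideal generated by the arrows.

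Put $V=\{1,\dots,m\}$ in the acyclic case and $V=\ZZ$ in the cyclic case. Each $i\in V$ gives a simple module $S_i$. For $i\le j$ in $V$, let $[i,j]$ be the uniserial representation of $Q$ whose composition factors, from socle to top, are $S_i,S_{i+1},\dots,S_j$. This is $M(i,j)$ in \cite{HKV}. In the cyclic case $[i+m,j+m]=[i,j]$, and there are no other identifications. The phrase ``$[i,j]$ is a module'' means that $i\le j$ lie in $V$ and that $I$ annihilates $[i,j]$. For $i\in V$ we put
\[
r_i=\max\{j\mid [i,j]\text{ is a module}\}.
\]
The following facts are standard, see \cite[Chapter V]{ASS} or \cite[Sections IV.2 and VI.2]{ARS}. We use them throughout without reference.

\begin{proposition}
Let $\La$ be a Nakayama algebra.
\begin{enumerate}
\item Every indecomposable module has the form $[i,j]$. Its non-zero submodules are the $[i,k]$ and its non-zero quotients are the $[k,j]$, where $i\le k\le j$. In particular, $r_i$ is weakly increasing in $i$.
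\item If $i,i+1\in V$, then $[i,i+1]$ is a module. Hence $\Ext^1_\La(S_{i+1},S_i)\neq0$.
\item A module $[i,j]$ is projective if and only if $[i-1,j]$ is not a module. If it is not projective, then $\tau[i,j]=[i-1,j-1]$.
\item A module $[i,j]$ is injective if and only if $j=r_i$. If it is not injective, then $\tau^-[i,j]=[i+1,j+1]$ and $\om^-[i,j]=[j+1,r_i]$.
\item The algebra $\La$ is selfinjective if and only if it is cyclic and homogeneous.
\end{enumerate}
\end{proposition}

Note that the cosyzygy in (d) is a proper quotient of $[i,r_i]$, so it is never projective. After relabelling the vertices by $i\mapsto m+1-i$, the algebra $\La^{\mathrm{op}}$ is again a Nakayama algebra and $D[i,j]=[m+1-j,m+1-i]$. Whenever we argue by duality, this is the duality we mean.

\section{\texorpdfstring{$n\ZZ$}{nZ}-cluster tilting subcategories for Nakayama algebras}

In this section $\La$ is a Nakayama algebra and $\cC\subseteq\mo\La$ is an $n\ZZ$-cluster tilting subcategory.

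\subsection{Computations}
If $X\in\cC_I$, then $\tno X\neq0$ by Proposition~\ref{prop:basic}(a). So the modules $\om^{-k}X$ with $0\le k<n$ are non-injective, and they are indecomposable because $\La$ is a Nakayama algebra. We write $F=\om^-\tau$. For a non-projective module $[i,j]$ we have
\begin{equation}\label{eq:F}
F[i,j]=[j,r_{i-1}].
\end{equation}

\begin{lemma}\label{lem:F}
If $M\in\cC_P$, then $FM\in\cC_P$.
\end{lemma}

\begin{proof}
Write $M=\tno X$ with $X\in\cC_I$. Then $\tau M=\om^{-(n-1)}X$, so $FM=\om^{-n}X$ lies in $\cC$ by Proposition~\ref{prop:basic}(b). As the cosyzygy of an indecomposable non-injective module, it is indecomposable and non-projective.
\end{proof}

\begin{definition}
Let $\cX$ be a set of indecomposable modules. A \emph{fork} in $\cX$ consists of three modules $X,Y,Z\in\cX$ such that $X$ is a proper submodule of $Y$ and $Z$ is a proper quotient of $X$.
\end{definition}

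\begin{lemma}\label{lem:fork}
If there is a fork in $\cC_I$, then there is a fork in $\cC_P$.
\end{lemma}

\begin{proof}
Write $X\hookrightarrow Y$ if there is a monomorphism from $X$ to $Y$, and $X\twoheadrightarrow Y$ if there is an epimorphism. On indecomposable non-injective modules, $\tau^-$ preserves both relations, since it adds $1$ to all indices. The cosyzygy interchanges them: for $j\le j'$ and $i\le i'$ it takes
\begin{align*}
[i,j]\hookrightarrow[i,j']\quad&\text{to}\quad[j+1,r_i]\twoheadrightarrow[j'+1,r_i],\\
[i,j]\twoheadrightarrow[i',j]\quad&\text{to}\quad[j+1,r_i]\hookrightarrow[j+1,r_{i'}].
\end{align*}
Hence $\tno\colon\cC_I\to\cC_P$ either preserves the two relations or interchanges them. Being injective, it also keeps distinct modules distinct. So it takes a fork to a fork, possibly exchanging the roles of $Y$ and $Z$.
\end{proof}

\subsection{Necessary conditions}
Everything that follows depends on the next lemma.

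\begin{lemma}\label{lem:top}
\begin{enumerate}
\item If $[i,j]\in\cC_P$, then $j=i$ or $j=r_{i-1}$. In both cases $S_j\in\cC$.
\item If $[i,j]\in\cC_I$, then $S_i\in\cC$.
\item There is no fork in $\cC_I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $r=r_{i-1}$. By Lemma~\ref{lem:F} and \eqref{eq:F} we have $[j,r]\in\cC$. The pushout of the inclusion $[i,j]\to[i,r]$ along the projection $[i,j]\to S_j$ gives an exact sequence
\[
0\to[i,j]\to[i,r]\oplus S_j\to[j,r]\to0.
\]
Its end terms lie in $\cC$, so it splits. By the Krull--Schmidt theorem $S_j$ is one of the end terms, which is the claim.

(b) This is dual to the last assertion of (a).

(c) By Lemma~\ref{lem:fork} it suffices to exclude a fork $X,Y,Z$ in $\cC_P$. The module $X$ has the proper quotient $Z$, so it is not simple. Thus $X=[i,j]$ and $Y=[i,j']$ with $i<j<j'$. But (a) gives $j=r_{i-1}=j'$.
\end{proof}

We call $s\in V$ a \emph{cut point} if $[s-1,s+1]$ is not a module. In the acyclic case this includes $s=1$ and $s=m$. The next result takes the place of the analysis in \cite[Section 3.2]{HKV}.

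\begin{proposition}\label{prop:cut}
\begin{enumerate}
\item If $[s,j]$ is projective and not injective, then $S_s\in\cC$ and $s$ is a cut point.
\item If $[i,t]$ is injective and not projective, then $S_t\in\cC$ and $t$ is a cut point.
\end{enumerate}
\end{proposition}

\begin{proof}
By duality it suffices to prove (a). We have $[s,j]\in\cC_I$, so $S_s\in\cC$ by Lemma~\ref{lem:top}(b). Suppose that $[s-1,s+1]$ is a module, and put $u=r_{s-1}$. Then $s<u$, and $u<j$ since $[s-1,j]$ is not a module. Moreover $S_s\in\cC_P$. Hence $[s,u]=FS_s\in\cC_P$ by Lemma~\ref{lem:F}, and $S_u\in\cC$ by Lemma~\ref{lem:top}(a). The modules $[s,u]$ and $S_u$ are proper submodules of $[s,j]$ and $[u,j]$ respectively, so they are not injective. Thus $[s,u]$, $[s,j]$, $S_u$ is a fork in $\cC_I$, contradicting Lemma~\ref{lem:top}(c).
\end{proof}

\section{Classification}

\subsection{The selfinjective case}
In this subsection $\La=\K\tilde A_m/R^l$ with $l\ge2$. The indecomposable non-projective modules are the $[i,j]$ with $0\le j-i\le l-2$. They are permuted by $F$, which is an autoequivalence of the stable module category. From \eqref{eq:F} and $\om^-=F\tau^-$ we obtain
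\begin{equation}\label{eq:selfinj}
\begin{gathered}
F[i,j]=[j,i+l-2],\qquad F^2[i,j]=[i+l-2,j+l-2],\\
\om^{-k}[i,j]=F^k[i+k,j+k].
\end{gathered}
\end{equation}
Call a subset $\Sigma\subseteq\ZZ$ \emph{invariant} if $\Sigma+m=\Sigma=\Sigma+(l-2)$. For such a set put
\begin{align*}
\cE_\Sigma&=\add\bigl(\{\La\}\cup\{F^pS_u\mid u\in\Sigma,\ p\in\ZZ\}\bigr)\\
&=\add\bigl(\{\La\}\cup\{S_u,\ [u,u+l-2]\mid u\in\Sigma\}\bigr),\\
\Sigma'&=\{v\in\ZZ\mid v+k\notin\Sigma\text{ for }0<k<n\}.
\end{align*}

\begin{lemma}\label{lem:perp}
Let $\Sigma$ be invariant. A non-projective module $[i,j]$ lies in $\cE_\Sigma^\perp$ if and only if $i,j\in\Sigma'$.
\end{lemma}

\begin{proof}
For $k\ge1$, formula \eqref{eq:selfinj} gives
\[
\Ext^k_\La(F^pS_u,[i,j])\cong\sHom_\La(F^pS_u,\om^{-k}[i,j])\cong\sHom_\La(S_u,F^{k-p}[i+k,j+k]),
\]
where $\sHom$ denotes stable homomorphisms. If $Y$ is indecomposable and non-projective, then $\sHom_\La(S_u,Y)\ne0$ exactly when $Y$ has socle $S_u$. Indeed, a non-zero map $S_u\to Y$ factoring through an injective module would extend to an embedding of the injective hull of $S_u$ in $Y$.

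By \eqref{eq:selfinj}, the socles that occur in the $F$-orbit of $[i+k,j+k]$ are the $S_v$ with $v\in\{i+k,j+k\}+(l-2)\ZZ$. As $\Sigma$ is invariant, it follows that $\Ext^k_\La(\cE_\Sigma,[i,j])\neq0$ if and only if $i+k\in\Sigma$ or $j+k\in\Sigma$.
\end{proof}

\begin{theorem}[{\cite[Proposition 4.9 and Remark 4.10]{HKV}}]\label{thm:selfinjective}
The algebra $\La=\K\tilde A_m/R^l$ has an $n\ZZ$-cluster tilting subcategory if and only if $n\mid m$ and $l\in\{2,n+2\}$. In that case it has exactly $n$ of them, namely $\cE_{c+n\ZZ}$ for $1\le c\le n$.
\end{theorem}

\begin{proof}
Let $\cC$ be $n\ZZ$-cluster tilting and put $\Sigma=\{u\in\ZZ\mid S_u\in\cC\}$. By Lemma~\ref{lem:F}, $F$ permutes the finite set $\cC_P$. By Lemma~\ref{lem:top}(a), every module in $\cC_P$ has the form $S_u$ or $[u,u+l-2]=FS_u$. Hence $\Sigma$ is invariant and $\cC=\cE_\Sigma$.

Comparing the simple modules in $\cC$ and $\cC^\perp$, we get $\Sigma=\Sigma'$ from Lemma~\ref{lem:perp}. In particular $\Sigma$ is non-empty, and so it is unbounded in both directions. Let $u<v$ be consecutive elements of $\Sigma$. Then $v-u\ge n$ because $u\in\Sigma'$. Also $v-u\le n$, because otherwise $u+1\in\Sigma'\setminus\Sigma$. Thus $\Sigma$ is a coset of $n\ZZ$, and invariance gives $n\mid m$ and $n\mid l-2$. If $l-2>n$, then $[u,u+n]$ lies in $\cE_\Sigma^\perp$ but not in $\cE_\Sigma$. Therefore $l-2\in\{0,n\}$.

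Conversely, suppose that $n\mid m$ and $l-2\in\{0,n\}$, and let $\Sigma$ be a coset of $n\ZZ$. Then $\Sigma$ is invariant and $\Sigma'=\Sigma$. A non-projective module $[i,j]$ lies in $\cE_\Sigma$ if and only if $i,j\in\Sigma$. So $\cE_\Sigma=\cE_\Sigma^\perp$ by Lemma~\ref{lem:perp}. The subcategory $D\cE_\Sigma$ has the same form, so $\cE_\Sigma={}^\perp\cE_\Sigma$ as well. Finally, $\cE_\Sigma$ is closed under $\om^{-n}$ by \eqref{eq:selfinj}, and hence it is $n\ZZ$-cluster tilting. Different cosets give different subcategories, as their simple modules differ.
\end{proof}

\subsection{The non-selfinjective case}
We begin by describing the algebras that will occur. Until Proposition~\ref{prop:necessary}, $\La$ may be any Nakayama algebra.

\begin{definition}\label{def:subdivision}
Let $N\subseteq V$ be non-empty. Assume that $1,m\in N$ if $\La$ is acyclic, and that $N+m=N$ if $\La$ is cyclic. We call $N$ a \emph{subdivision} of $\La$ if for any two consecutive elements $s<t$ of $N$ there is an integer $l$ with $2\le l\le t-s+1$ such that
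\begin{equation}\label{eq:piece}
r_i=\min\{i+l-1,t\}\qquad\text{for }s\le i<t.
\end{equation}
The triple $(s,t,l)$ is called a \emph{piece} of $N$. We call $N$ an \emph{$n$-subdivision} if every piece satisfies
\begin{equation}\label{eq:length}
t-s=\frac{nl}{2},\qquad\text{and $n$ is even if $l\ge3$.}
\end{equation}
For any subdivision $N$ we put $\cC_N=\add\bigl(\{\La,D\La\}\cup\{S_u\mid u\in N\}\bigr)$.
\end{definition}

Condition \eqref{eq:piece} says that the indecomposable modules are precisely the $[i,j]$ such that $s\le i\le j\le t$ and $j-i<l$ for some piece $(s,t,l)$. Hence all the notions in Definition~\ref{def:subdivision} are preserved by duality, and every element of a subdivision is a cut point.

\begin{lemma}\label{lem:members}
Let $N$ be a subdivision. A non-injective module $[i,j]$ lies in $\cC_N$ if and only if $i\in N$. A non-projective module $[i,j]$ lies in $\cC_N$ if and only if $j\in N$.
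\end{lemma}

\begin{proof}
The two claims are dual, so let $[i,j]$ be non-injective. If $i\in N$, then $i$ is a cut point, so $[i,j]$ is projective or equal to $S_i$. If $i\notin N$, then $j\le r_i-1\le r_{i-1}$ by \eqref{eq:piece}. So $[i,j]$ is neither projective, nor injective, nor of the form $S_u$ with $u\in N$.
\end{proof}

Let $N$ be a subdivision and let $X=[i,j]$ be a non-injective module. There is a unique piece $(s,t,l)$ with $s\le i<t$. Define
\begin{equation}\label{eq:y}
y_{2p}=i+pl,\qquad y_{2p+1}=j+1+pl\qquad(p\ge0).
\end{equation}
Since $i\le j<r_i$, this sequence is strictly increasing and $y_1\le t$. Let $d(X)\ge1$ be the largest index $d$ with $y_d\le t$. Note that if $l=2$, then $j=i$ and $y_k=i+k$ for all $k$.

\begin{lemma}\label{lem:depth}
With this notation, put $d=d(X)$.
\begin{enumerate}
\item For $0\le k<d$ we have $\om^{-k}X=[y_k,y_{k+1}-1]$, and this module is not injective. Moreover, $\om^{-d}X=[y_d,t]$.
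\item The least $k\ge1$ with $\Ext^k_\La(\cC_N,X)\neq0$ is $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $0\le k<d$ we have $s\le y_k<y_{k+1}\le t$. So \eqref{eq:piece} gives
\[
r_{y_k}=\min\{y_{k+2}-1,t\}\ge y_{k+1}.
\]
Thus $[y_k,y_{k+1}-1]$ is non-injective with cosyzygy $[y_{k+1},\min\{y_{k+2}-1,t\}]$. The minimum is $y_{k+2}-1$ if $k+1<d$, and it is $t$ if $k+1=d$. The claim follows by induction on $k$.

(b) Let $0<k<d$ and let $Z\in\cC_N$ be indecomposable and non-projective. By Lemma~\ref{lem:members}, the top of $Z$ is $S_u$ for some $u\in N$. By (a), every composition factor of $\om^{-k}X$ is an $S_v$ with $s<v<t$, and so differs from $S_u$. Hence $\Hom_\La(Z,\om^{-k}X)$ is zero, and so is its quotient $\Ext^k_\La(Z,X)$.

On the other hand, $Z=\om^{-d}X=[y_d,t]$ is non-projective, so it lies in $\cC_N$ by Lemma~\ref{lem:members}. The injective hull of $\om^{-(d-1)}X$ gives a non-zero element of $\Ext^1_\La(Z,\om^{-(d-1)}X)\cong\Ext^d_\La(Z,X)$.
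\end{proof}

We now read off both directions of the classification from this lemma.

\begin{proposition}\label{prop:sufficient}
Let $N$ be an $n$-subdivision. Then $\cC_N$ is $n\ZZ$-cluster tilting. Moreover, if $(s,t,l)$ is a piece and $[s,j]$ is a non-injective module, then $\om^{-n}[s,j]=S_t$.
\end{proposition}

\begin{proof}
Let $X=[i,j]$ be non-injective and let $(s,t,l)$ be the piece with $s\le i<t$. Since $n$ is even or $l=2$, we have
\[
y_n=i+\frac{nl}{2}=t+(i-s).
\]
So $d(X)\le n$, with equality if and only if $i=s$. By Lemmas~\ref{lem:members} and \ref{lem:depth}(b), this means that $X\in\cC_N^\perp$ if and only if $X\in\cC_N$. Injective modules lie in both subcategories. Thus $\cC_N=\cC_N^\perp$, and by duality $\cC_N={}^\perp\cC_N$. If $i=s$, then $\om^{-n}X=[y_n,t]=S_t$ by Lemma~\ref{lem:depth}(a). Hence $\om^{-n}\cC_N\subseteq\cC_N$, and Proposition~\ref{prop:basic}(b) applies.
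\end{proof}

\begin{proposition}\label{prop:necessary}
Assume that $\La$ is not selfinjective and that $\cC\subseteq\mo\La$ is $n\ZZ$-cluster tilting. Let $N$ be the set of cut points $u$ with $S_u\in\cC$. Then $N$ is an $n$-subdivision and $\cC=\cC_N$.
\end{proposition}

\begin{proof}
We first show that $N$ is a subdivision. It is non-empty by Proposition~\ref{prop:cut}(a). In the cyclic case $N+m=N$. In the acyclic case $1,m\in N$, since $S_1$ is projective and $S_m$ is injective. Let $s<t$ be consecutive elements of $N$. As $t$ is a cut point, $r_i\le t$ for all $i<t$. For $s<i<t$, Proposition~\ref{prop:cut} has two consequences.
\begin{itemize}
\item If $r_i\ge r_{i-1}+2$, then $[i,r_{i-1}+1]$ is projective and not injective. So $i\in N$, which is impossible.
\item If $r_i=r_{i-1}$, then $[i,r_i]$ is injective and not projective. So $r_i\in N$, that is, $r_i=t$.
\end{itemize}
Therefore $r_i=\min\{r_{i-1}+1,t\}$. This gives \eqref{eq:piece} with $l=r_s-s+1$, so $N$ is a subdivision. By construction $\cC_N\subseteq\cC$.

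Next we verify \eqref{eq:length} for a piece $(s,t,l)$. For $s\le j\le s+l-2$, the module $X=[s,j]$ lies in $\cC_I$ by Lemma~\ref{lem:members}. In particular $X\in\cC_N^\perp$, so $d(X)\ge n$ by Lemma~\ref{lem:depth}(b). For the sequence \eqref{eq:y} of $X$, Lemmas~\ref{lem:depth}(a) and \ref{lem:top}(a) now give
\begin{equation}\label{eq:test}
s<y_n\le t,\qquad \tno X=[y_{n-1}+1,y_n]\in\cC_P,\qquad S_{y_n}\in\cC.
\end{equation}
Consequently, if $y_n$ is a cut point, then $y_n\in N$ and so $y_n=t$.

If $l=2$, then $y_n=s+n$, and this is a cut point by \eqref{eq:piece}. Thus $t-s=n$, as required.

Let $l\ge3$. Recall that $\cC$ cannot contain two simple modules $S_v$ and $S_{v+1}$. If $n$ were odd, then the choices $j=s$ and $j=s+1$ would give consecutive values of $y_n$, contradicting \eqref{eq:test}. So $n$ is even. Choose $j=s+l-3$ and put $u=y_n=s+nl/2$. Then $y_{n-1}=u-2$, so $[u-1,u]$ and $S_u$ lie in $\cC$ by \eqref{eq:test}. Since $S_{u-1}\notin\cC$, Lemma~\ref{lem:top}(b) forces $[u-1,u]$ to be injective. This says that $u$ is a cut point, and hence $t=u=s+nl/2$.

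Thus $N$ is an $n$-subdivision. By Proposition~\ref{prop:sufficient} we have $\cC=\cC^\perp\subseteq\cC_N^\perp=\cC_N\subseteq\cC$.
\end{proof}

\begin{theorem}\label{thm:nonselfinjective}
A non-selfinjective Nakayama algebra $\La$ has an $n\ZZ$-cluster tilting subcategory if and only if it has an $n$-subdivision $N$. In that case the following hold.
\begin{enumerate}
\item The set $N$ is unique, and $\cC_N$ is the only $n\ZZ$-cluster tilting subcategory of $\mo\La$.
\item If $\La$ is acyclic and $N$ has $q$ pieces, then $\gldim\La=qn$.
\item If $\La$ is cyclic, then the module $\La$ has infinite injective dimension. In particular, $\La$ is not Iwanaga--Gorenstein.
\end{enumerate}
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:sufficient} and \ref{prop:necessary}, the $n\ZZ$-cluster tilting subcategories are exactly the $\cC_N$ with $N$ an $n$-subdivision.

Fix a projective non-injective module $P=[s_0,j]$, taking $P=S_1$ in the acyclic case. Any $n$-subdivision $N$ contains $s_0$ by Lemma~\ref{lem:members}. By \eqref{eq:piece} and \eqref{eq:length}, the successor of an element $s$ in $N$ is $s+n(r_s-s+1)/2$. This determines the elements $s_0<s_1<s_2<\cdots$ of $N$ from $s_0$ onwards. They make up all of $N$ in the acyclic case, and they determine $N$ by periodicity in the cyclic case. This proves (a).

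By Proposition~\ref{prop:sufficient} we have $\om^{-pn}P=S_{s_p}$ for all $p\ge1$ such that $s_p$ is defined. In the cyclic case it is defined for all $p$, which proves (c).

In the acyclic case $S_{s_q}=S_m$ is injective, so $S_{s_p}$ has injective dimension $(q-p)n$ for $0\le p\le q$. Let $X$ be any indecomposable non-injective module. We saw in the proof of Proposition~\ref{prop:sufficient} that $d(X)\le n$. By Lemma~\ref{lem:depth}(a), $\om^{-d(X)}X$ has top $S_{s_p}$ for some $p\ge1$. Since $s_p$ is a cut point, this module is injective or equal to $S_{s_p}$. So $X$ has injective dimension at most $n+(q-1)n$, and (b) follows.
\end{proof}

\begin{example}
Let $n=4$, and let $\La$ be the acyclic Nakayama algebra with pieces $(1,7,3)$, $(7,11,2)$ and $(11,15,2)$. This is the algebra of \cite[Example 4.22]{HKV}. It has global dimension $12$, and its $4\ZZ$-cluster tilting subcategory is $\add(\La\oplus D\La\oplus S_7\oplus S_{11})$.

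For the projective module $[1,2]$, the sequence \eqref{eq:y} begins $1,3,4,6,7$. So $d([1,2])=4$, and the first four cosyzygies are $S_3$, $[4,5]$, $S_6$ and $S_7$. For the module $[2,3]$, the sequence begins $2,4,5,7$. So $d([2,3])=3$, and $[2,3]$ is kept out of the subcategory by $\Ext^3_\La(S_7,[2,3])\ne0$.
\end{example}

\subsection{Reformulation in terms of gluing}
It remains to match Theorem~\ref{thm:nonselfinjective} with the statements in \cite{HKV}. This only involves unwinding definitions.

The \emph{gluing} of acyclic Nakayama algebras $\La_1,\dots,\La_q$ is formed by identifying the source of the quiver of each $\La_k$, $k<q$, with the sink of the quiver of $\La_{k+1}$. The \emph{self-gluing} of an acyclic Nakayama algebra is formed by identifying its source with its own sink. In both constructions the old relations are kept, and the path of length two through each joint is added as a new relation. The indecomposable modules of the resulting algebra are therefore those of the constituents, with the two simple modules at each joint identified.

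By the description following Definition~\ref{def:subdivision}, a subdivision $N$ of $\La$ is the same as a presentation of $\La$ as the gluing of the algebras $\K A_{t-s+1}/R^l$ attached to its pieces. In the cyclic case one takes the pieces in one period and then self-glues. An indecomposable module over the algebra of a piece $(s,t,l)$, other than $S_s$, is projective over that algebra if and only if it is projective over $\La$. The dual statement holds for injective modules other than $S_t$. Hence:
\begin{equation}\label{eq:local}
\parbox{0.8\textwidth}{$\cC_N$ is the additive closure of the projective and the injective modules over the algebras of the pieces of $N$.}
\end{equation}

Together with Theorem~\ref{thm:selfinjective}, the next corollary gives Theorems 4.11, 4.20 and 4.29 of \cite{HKV}, including the description of the subcategories.

\begin{corollary}\label{cor:gluing}
\begin{enumerate}
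\item The algebra $\La=\K A_m/R^l$ has an $n\ZZ$-cluster tilting subcategory if and only if either $l=2$ and $n\mid m-1$, or $l\ge3$, $l\mid m-1$ and $n=2(m-1)/l$. The subcategory is $\add(\La\oplus S_{1+n}\oplus S_{1+2n}\oplus\dots\oplus S_m)$ in the first case and $\add(\La\oplus D\La)$ in the second.
\item An acyclic Nakayama algebra has an $n\ZZ$-cluster tilting subcategory if and only if it is a gluing of homogeneous acyclic Nakayama algebras that each have one. The subcategory is the additive closure of those of the constituents.
\item A non-homogeneous cyclic Nakayama algebra has an $n\ZZ$-cluster tilting subcategory if and only if it is the self-gluing of an acyclic Nakayama algebra that has one. The subcategory is the additive closure of the indecomposables in that of the acyclic algebra, regarded as modules over the self-gluing.
\end{enumerate}
In all three cases the $n\ZZ$-cluster tilting subcategory is unique.
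\end{corollary}

\begin{proof}
None of these algebras is selfinjective, so Theorem~\ref{thm:nonselfinjective} applies and gives uniqueness.

(a) If $l=2$, then an $n$-subdivision is a subset of $V$ that contains $1$ and $m$ and whose consecutive elements differ by $n$. If $l\ge3$, then $1$ and $m$ are the only cut points. So the only subdivision has the single piece $(1,m,l')$, where $l'=\min\{l,m\}$. It is an $n$-subdivision if and only if $m-1=nl'/2$, with $n$ even if $l'\ge3$. This equation forces $l'<m$, and hence $l'=l$. So the condition is that $n$ is even and $m-1=nl/2$, as claimed. In both cases the stated subcategory is $\cC_N$.

(b) An $n$-subdivision presents the algebra as the gluing of the algebras of its pieces. These are homogeneous, and each has an $n$-subdivision with one piece. Conversely, the union of $n$-subdivisions of the constituents of a gluing is an $n$-subdivision of the gluing. The description of the subcategory follows from \eqref{eq:local}.

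(c) Let $N$ be an $n$-subdivision and let $s\in N$. Then the algebra is the self-gluing of an acyclic algebra on the vertices $s,\dots,s+m$, which has the $n$-subdivision $N\cap\{s,\dots,s+m\}$. Conversely, if $N_0$ is an $n$-subdivision of an acyclic algebra with $m+1$ vertices, then $N_0+m\ZZ$ is an $n$-subdivision of its self-gluing. Again the subcategory is described by \eqref{eq:local}.
\end{proof}

\end{document}
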